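# An excluded volume hadron resonance gas model that is causal at all temperatures and densities

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct an excluded volume hadron resonance gas model (EHRG) and prove that it is stable and causal at every temperature and every set of chemical potentials, for any hadron spectrum and with quantum statistics. The model replaces the shift $v_iP$ of the chemical potentials by $\sqrt{m_i^2+2m_iv_iP}-m_i$. This leaves the second virial coefficients unchanged, and no larger shift with the same eigenvolume is causal for all spectra. The construction extends to cross-term and Lorentz contracted volumes, Carnahan–Starling and tri-virial repulsion, attractive mean fields and self-consistent chiral masses. With full Lorentz contraction, any ceiling $C_s^2\le c^2$ with $1/3\le c^2\le1$ can be imposed. For $c^2=1/3$ and volumes proportional to the masses we solve the model exactly and find that the sound velocity flattens at the conformal value. We also show that medium dependent masses alone cannot restore causality while the eigenvolumes stay bounded away from zero.

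## I. Introduction

The hadron resonance gas model (HRG) represents the attraction between hadrons by treating resonances as additional free particles [1]. Short range repulsion is usually added through a van der Waals excluded volume [2,3]. Versions with separate meson and baryon sectors [4], or with a volume for each pair of species [5], are widely used in comparisons with hadron yields and lattice QCD.

All these models assume a rigid core, and their sound velocity eventually exceeds that of light [2,6]. Several remedies have been proposed. The Carnahan–Starling form postpones the violation to $n_B\gtrsim1\ \mathrm{fm}^{-3}$ [7], and induced surface tension postpones it to several times nuclear density [8]. The recent density dependent HRG of Vovchenko, Kuznietsov and Moss is found numerically to be causal over the neutron star densities they probe [9]. An acausal equation of state can also be modified at high density after the fact [10]. Kadam [11] inserted temperature and density dependent masses $M_h$ from the Nambu–Jona-Lasinio model, took $v=M_h/\varepsilon_0$, and observed that $C_s^2$ flattens at high temperature for $\mu=0$. The closest analytic result is due to Bugaev [12], who showed that a Boltzmann gas of Lorentz contracted spheres is causal in the limit of high pressure. To our knowledge, no EHRG has been proved causal throughout the phase diagram.

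In this work we give such a proof for hadrons with compressible cores. Compressible hadrons are not a new idea. They appear in the compressible bag model [13,14], and Rożynek [15] used the enthalpy of a compressed nucleon in nuclear matter. Our contribution is to find the condition on the core that decides causality of the gas: the square of its enthalpy must be a concave function of the pressure. The limiting core is made of Zel'dovich's maximally stiff matter [16].

Section II expresses a bound on the sound velocity as a convexity property of the pressure. Section III defines the model. Section IV contains the results and their proofs, and Sec. V concludes.

## II. Sound velocity at finite temperature and baryon density

We write $x=(T,\mu_B,\mu_Q,\dots)$ with $T\ge0$, and $\nu=(s,n_B,n_Q,\dots)$. The enthalpy density is $w=\varepsilon+P=x\cdot\nu$. We call $P(x)$ *stable* if it is convex, lower semicontinuous and not identically $+\infty$. Then

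$$\varepsilon(\nu)=\sup_x\,[x\cdot\nu-P(x)],\qquad P(x)=\sup_\nu\,[x\cdot\nu-\varepsilon(\nu)].\tag{1}$$

Adiabatic compression multiplies all components of $\nu$ by a common factor $\lambda$. With $e(\lambda)=\varepsilon(\lambda\nu)$,

$$P=\lambda e'-e,\qquad C_s^2=\frac{dP}{d\varepsilon}=\frac{\lambda e''}{e'}.\tag{2}$$

Fix a ceiling $0<c\le1$ and define

$$\gamma=1+c^2,\qquad q=1+\frac1{c^2},\qquad z=\lambda^\gamma,\tag{3}$$

so that $1/\gamma+1/q=1$. By Eq. (2), $C_s\le c$ says that $e$ is concave in $z$. We therefore call a stable $P$ *$c$-bounded* if $\varepsilon(z^{1/\gamma}\nu)$ is finite and concave on $z>0$ whenever $\varepsilon(\nu)$ is finite. Causal means 1-bounded.

This definition assumes no smoothness. It makes $e'$ nondecreasing and $\lambda^{-c^2}e'$ nonincreasing, so $e'$ is locally Lipschitz and $0\le\lambda e''\le c^2e'$ almost everywhere. Hence $0\le\Delta P\le c^2\Delta\varepsilon$ for every adiabatic compression, including one through a mixed phase.

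**Lemma.** *A lower semicontinuous $P\not\equiv+\infty$ is $c$-bounded if and only if*

$$G(X,z)=P(X/\lambda),\qquad\lambda=z^{1/\gamma},\tag{4}$$

*is jointly convex in $(X,z)$ for $z>0$.*

*Proof.* Rescaling the variables in Eq. (1) gives

$$\varepsilon(\lambda\nu)=\sup_X\,[X\cdot\nu-G(X,z)],\qquad G(X,z)=\sup_\nu\,[X\cdot\nu-\varepsilon(\lambda\nu)].\tag{5}$$

If $G$ is convex, so is $P=G(\cdot,1)$. The first formula then maximizes a jointly concave function over $X$, so the result is concave in $z$. It is never $-\infty$, so it is finite either for all $z$ or for none. Conversely, if $P$ is $c$-bounded, the second formula is a supremum of convex functions of $(X,z)$. ∎

This is a global form of the known relation between convexity and causality in relativistic fluids [17]. We shall use three consequences. In the first two, the resulting pressure is assumed not to be identically infinite.

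* **(R1)** Sums, positive multiples, shifts by constants and suprema of $c$-bounded pressures are $c$-bounded.
* **(R2)** If a function $\tilde\varepsilon(\nu)$ is concave in $z$ along every ray on which it is not identically infinite, then $\sup_\nu[x\cdot\nu-\tilde\varepsilon]$ is $c$-bounded. The last step of the proof does not need $\tilde\varepsilon$ to be convex.
* **(R3)** If $P$ is $c$-bounded, then $P(\tau x_0)$ is convex in $\tau^q$. Indeed, $G(zx_0,z)=P(z^{1/q}x_0)$.

## III. Excluded volume hadron resonance gas model with compressible hadrons

Let species $i$ have mass $m_i$, degeneracy $g_i$ and chemical potential $\mu_i=B_i\mu_B+Q_i\mu_Q+\dots$. The usual EHRG is [2,3]

$$P=\sum_ip_i^{id}(T,\mu_i-v_iP).\tag{6}$$

Here $m_i+v_iP$ is the enthalpy of a rigid core. A general core has enthalpy $H(P)$, volume $H'(P)$ and energy density $H/H'-P$. Its internal squared sound velocity is therefore $H'^2/(-HH'')$. This is infinite for a rigid core, and it equals $c^2$ when $H^q$ is linear in $P$. The conditions $H(0)=m$ and $H'(0)=v$ then give

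$$H(P)=m\,(1+qvP/m)^{1/q}.\tag{7}$$

For $c^2=1/3$ this is an MIT bag with $m=4Bv$.

To include cross terms, we divide the species into finitely many classes $\alpha$, with partial pressures $t_\alpha\ge0$. Let $b_{i\alpha}\ge0$ be the volume that hadron $i$ denies to class $\alpha$, and set

$$A_i(t)=\sum_\alpha b_{i\alpha}t_\alpha,\qquad H_i(t)=m_i\,(1+qA_i/m_i)^{1/q}.\tag{8}$$

With $\omega_i=\sqrt{k^2+m_i^2}$, we take the single particle energy to be

$$E_i(k,t)=(1-\xi)\,(\omega_i-m_i+H_i)+\xi\sqrt{k^2+H_i^2},\qquad0\le\xi\le1.\tag{9}$$

For $\xi=0$ the excluded volume does not depend on momentum. For $\xi=1$ the enthalpy is the inertial mass, and the volume $\partial E_i/\partial t_\alpha$ carries the Lorentz factor $H_i/E_i$.

The kinetic pressure of class $\alpha$ is

$$F_\alpha(x,t)=\sum_{i\in\alpha}g_i\int\frac{d^3k}{(2\pi)^3}\,L_i\big(T,\mu_i-E_i(k,t)\big).\tag{10}$$

Here $L(T,y)=\pm T\ln(1\pm e^{y/T})$ for fermions and bosons, and $L=Te^{y/T}$ in the Boltzmann approximation. In each case

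$$L(T,y)=\sup_f\,[fy+TS(f)],\tag{11}$$

where $S(f)$ is the entropy of a level with mean occupation $f\ge0$. This formula also defines $L$ at $T=0$, and it gives $L=+\infty$ for bosons with $y>0$. It shows that $L$ is nonnegative, lower semicontinuous, convex, homogeneous of degree one and nondecreasing in $y$.

We define the pressure by

$$P(x)=\min\Big\{\sum_\alpha u_\alpha t_\alpha:\ t_\alpha\ge0,\ F_\alpha(x,t)\le t_\alpha\ \text{for all }\alpha\Big\}.\tag{12}$$

The weights $u_\alpha>0$ equal one unless stated otherwise. For a finite spectrum in which every hadron has a nonzero volume, $F_\alpha\to0$ when all the $t_\alpha$ are large, so $P$ is finite for all $x$.

Equation (12) is the usual self-consistency condition, written in a form that also covers Bose condensation. Suppose that $t_\alpha=F_\alpha(x,t)$, and that the available volume fractions defined by

$$\rho_\alpha=u_\alpha+\sum_\beta\rho_\beta\,\partial F_\beta/\partial t_\alpha$$

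are nonnegative. The $F_\alpha$ are convex in $t$, as shown below, and the $\rho_\alpha$ are Lagrange multipliers, so $t$ is a minimizer. For one class with $\xi=0$ and $c=1$, the model is simply

$$P=\sum_ip_i^{id}\Big(T,\ \mu_i+m_i-\sqrt{m_i^2+2m_iv_iP}\Big).\tag{13}$$

We write $P_0$ for the *rigid* pressure, obtained from Eq. (12) with $\xi=0$ and $H_i=m_i+A_i$. It is the Lagrange dual of the problem of maximizing $\sum_i\mu_in_i$ minus the ideal gas free energies in volumes $0\le\rho_\alpha\le u_\alpha-\sum_ib_{i\alpha}n_i$. Indeed, with multipliers $t_\alpha$, maximizing over the $n_i$ leaves $\sum_\alpha[u_\alpha t_\alpha+\rho_\alpha(F_\alpha-t_\alpha)]$. Maximizing over $\rho_\alpha\ge0$ then imposes $F_\alpha\le t_\alpha$. Thus one class gives Eq. (6), three classes give the repulsive sector model [4], and one class per species gives the cross-term model [5].

## IV. Results and discussion

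### Causality in the whole phase diagram

**Theorem 1.** *Let the $H_i(t)$ be any positive continuous functions for which $H_i^q$ is concave, for example those of Eq. (8). Suppose that either $\xi=1$ and $1/3\le c^2\le1$, or $0\le\xi\le1$ and $2/3\le c^2\le1$. Then the pressure (12) is stable and $c$-bounded, for every finite or countable spectrum and every assignment of charges and statistics.*

*Proof.* By Fatou's lemma, the constraints in Eq. (12) define a closed set of pairs $(x,t)$. The sublevel sets of $\sum u_\alpha t_\alpha$ are compact, so $P$ is lower semicontinuous. Also $P(0)=0$. It remains to show that $G$ is convex.

Write $X=(T',\mu')$. We use the homogeneity of $L$ and substitute $k=\lambda^{1/3}\kappa$. The factors $\lambda^{-1}$ from $L$ and $\lambda$ from the measure cancel, leaving

$$F_\alpha(X/\lambda,t)=\sum_{i\in\alpha}g_i\int\frac{d^3\kappa}{(2\pi)^3}\,L_i\big(T',\ \mu_i'-\lambda E_i(\lambda^{1/3}\kappa,t)\big).\tag{14}$$

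We claim that $\lambda E_i(\lambda^{1/3}\kappa,t)$ is jointly concave in $(z,t)$ for each $\kappa$. By Eq. (9) there are three terms to examine. Drop the index $i$ and put $Y=H^q$.

*(a) The core term.* The function $\lambda H=z^{1/\gamma}Y^{1/q}$ is a weighted geometric mean of two positive concave functions, so it is concave.

*(b) The contracted term.* We have

$$\lambda\sqrt{\lambda^{2/3}\kappa^2+H^2}=z^{1/\gamma}N^{1/q},\qquad N=\big(Z^{2/q}+Y^{2/q}\big)^{q/2},\qquad Z=\kappa^qz^{1/(3c^2)}.$$

Since $c\le1$, we have $2/q\le1$. The reverse Minkowski inequality then makes $N$ concave and nondecreasing in $(Z,Y)$. The function $Z$ is concave in $z$ because $c^2\ge1/3$. Hence $N$ is concave in $(z,t)$, and so is its geometric mean with $z$.

*(c) The kinetic term*, which is present only for $\xi<1$. Let $J(k)=\omega-m$ and $\theta=k\,d/dk$. Direct differentiation gives $(\theta-2)J=-J^2/\omega$, and so

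$$z^2\frac{d^2}{dz^2}\big[\lambda J(\lambda^{1/3}\kappa)\big]=\frac{\lambda}{9\gamma^2}(\theta+3)(\theta-3c^2)J=-\frac{\lambda}{9\gamma^2}(\theta+3)\Big[\frac{J^2}{\omega}+(3c^2-2)J\Big].$$

For $c^2\ge2/3$ the last bracket is nonnegative and nondecreasing in $k$. The second derivative is therefore nonpositive.

This proves the claim. Since $L$ is convex and nondecreasing in $y$, the right side of Eq. (14) is jointly convex in $(X,z,t)$. The constraints in Eq. (12) thus define a convex set of triples $(X,z,t)$. Minimizing a linear function of $t$ over this set gives a convex function $G(X,z)$, and the Lemma applies. ∎

### The condition on the core is sharp

**Theorem 2.** *Consider one species, with any $\xi$, whose core enthalpy $H(t)$ increases continuously and strictly from $m$ to infinity. Suppose that $P$ is $c$-bounded for Bose statistics, or for Boltzmann statistics, or for Fermi statistics with arbitrarily large $g$. Then $H^q$ is concave. In particular, if $H'(0)=v$, then $H$ cannot exceed the function (7).*

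*Proof.* Take $T=0$ and $\mu\ge m$. Since $\min_kE=H(t)$, we have $F=0$ when $H(t)\ge\mu$. When $H(t)<\mu$, we have $F=+\infty$ for Bose and Boltzmann statistics, while for fermions $F$ is $g$ times a positive, decreasing function of $t$. Hence $P(0,\mu)=H^{-1}(\mu)$ in the first two cases, and $P(0,\mu)\to H^{-1}(\mu)$ as $g\to\infty$ in the third.

By (R3), $H^{-1}(\mu)$ is a convex increasing function of $\mu^q$. Its inverse function $H^q$ is therefore concave, and it lies below its tangent at $t=0$. ∎

Among shifts that depend only on the pressure and are causal for all spectra, the one in Eq. (13) is thus the closest to the rigid core.

### Medium dependent masses alone are not a cure

Consider Eq. (6) with finitely many species, arbitrary masses $M_i(T,\mu)\ge0$, and volumes $v_i(T,\mu)\ge v_{\min}>0$. Follow a ray $x=\tau x_0$ with $\tau\ge1$. Let $T_0$ be the temperature at $x_0$, and let $\bar\mu$ be the largest $|\mu_i|$ there.

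If $v_{\min}P\ge\tau(\bar\mu+4T_0\ln\tau)$, then every shifted chemical potential is at most $-4T\ln\tau$. Comparison with massless bosons gives $p_i^{id}\le g_iT^4\,\mathrm{Li}_4(\tau^{-4})/\pi^2\le2g_iT_0^4/\pi^2$. In all cases, therefore,

$$P(\tau x_0)\le\max\Big\{\frac{\tau(\bar\mu+4T_0\ln\tau)}{v_{\min}},\ \frac{2T_0^4}{\pi^2}\sum_ig_i\Big\}.\tag{15}$$

By (R3), a causal pressure that increases anywhere on the ray must grow at least as $\tau^2$. This contradicts Eq. (15), so the model cannot be both stable and causal. For $T_0=0$ only the species with $\mu_i>0$ enter the argument, so point-like mesons do not help.

This applies to the choice $v=M_h/\varepsilon_0$ of Ref. [11] as long as the masses stay bounded away from zero. The flattening seen there over a finite range of temperature can then only postpone the violation.

### Agreement with the usual model at low pressure

At $t=0$ we have $\partial E_i/\partial t_\alpha=b_{i\alpha}(1-\xi+\xi m_i/\omega_i)$. Let $n_i^0$ be the ideal Boltzmann densities, and let $\alpha(j)$ be the class of species $j$. Expanding $t_\alpha=F_\alpha$ gives

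$$\frac PT=\sum_in_i^0-\sum_{i,j}b_{i\alpha(j)}\Big[1-\xi+\xi\,\frac{K_1(m_i/T)}{K_2(m_i/T)}\Big]n_i^0n_j^0+O\big((n^0)^3\big).\tag{16}$$

For $\xi=0$ these are exactly the second virial coefficients of the rigid model. For one species and $\xi=74/(74+9\pi)$, the bracket is proportional to $3\pi+\frac{74}{3}K_1/K_2$. This is Bugaev's approximate formula for Lorentz contracted spheres, Eq. (6) of Ref. [12]. Theorem 1 gives an equation of state with that virial coefficient which is causal at all pressures, not only asymptotically.

The full pressure can also be bounded. Take $\xi=0$ with Fermi or Boltzmann statistics, and let $t^0$ be a minimizer for the rigid model. Then

$$1\le\frac{P}{P_0}\le e^{\delta/T},\qquad\delta=\max_i\frac{A_i(t^0)^2}{2c^2m_i}.\tag{17}$$

To see this, note that Taylor's theorem applied to Eq. (8) gives

$$A_i-\frac{A_i^2}{2c^2m_i}\le H_i-m_i\le A_i.$$

By the upper inequality, every $t$ allowed in Eq. (12) is allowed in the rigid model, so $P\ge P_0$. For these statistics $L(T,y+\delta)\le e^{\delta/T}L(T,y)$, and $F_\alpha$ is nonincreasing in $t$. The lower inequality then shows that $e^{\delta/T}t^0$ is allowed in Eq. (12), which proves the upper bound.

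As an example, take $c=1$ and $T=155$ MeV. For a baryon sector with $v=1\ \mathrm{fm}^3$ and $P_0\le10\ \mathrm{MeV\,fm^{-3}}$, the relative change in pressure is below $4\times10^{-4}$. For $v_i=m_i/\varepsilon_0$ with $\varepsilon_0=2\ \mathrm{GeV\,fm^{-3}}$, $m_i\le2.26$ GeV and $P_0\le60\ \mathrm{MeV\,fm^{-3}}$, it is below 0.7% in the Boltzmann approximation.

### An explicit margin below the velocity of light

Consider Eq. (13) with a finite spectrum, $T>0$ and no condensate. Its densities are $n_i=(1-\eta)n_i^{id}$, where $\eta=\sum_in_iH_i'<1$ is the occupied fraction of the volume. We show that

$$C_s\le\frac{1}{\eta+\sqrt{3/2}\,(1-\eta)}<1.\tag{18}$$

Let $\mu_i^*=\mu_i+m_i-H_i$ and $\chi=-\partial f/\partial\omega$, and let $\int$ stand for $\sum_ig_i\int d^3k/(2\pi)^3$. For a variation $\delta x$, put $\psi=\delta\mu_i^*+(\omega_i-\mu_i^*)\,\delta T/T$. Integration by parts gives

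$$\delta P=\int\chi\psi\,\frac{k^2}{3\omega},\qquad\int\chi\,\frac{k^4}{9\omega^2}=\int\frac f9\Big(\frac{5k^2}{\omega}-\frac{k^4}{\omega^3}\Big)\le\frac53P.$$

By the Cauchy–Schwarz inequality, $\int\chi\psi^2\ge3(\delta P)^2/(5P)$. Differentiating Eq. (13) twice and using $H_i''=-H_i'^2/H_i$, we find

$$\delta x\cdot\nabla^2P\cdot\delta x=(1-\eta)\int\chi\psi^2+(\delta P)^2\sum_i\frac{n_iH_i'^2}{H_i}.$$

For an adiabatic variation $\delta\nu=\nu\,\delta\lambda$, the left side equals $(\delta P)^2/(wC_s^2)$. Therefore

$$\frac1{wC_s^2}\ge\frac{3(1-\eta)}{5P}+\sum_i\frac{n_iH_i'^2}{H_i}.$$

Next, $\omega-m\ge k^2/(2\omega)$ gives

$$w=(1-\eta)\sum_i\big(w_i^{id}-m_in_i^{id}\big)+\sum_in_iH_i\ \ge\ \frac52(1-\eta)P+\sum_in_iH_i.$$

Multiplying the last two inequalities and applying Cauchy–Schwarz once more gives Eq. (18).

### Exact solution with a conformal plateau

We now take $v_i=m_i/\varepsilon_0$ as in Ref. [11], with one class, $\xi=1$ and $c^2=1/3$. All masses are then multiplied by the same factor $h=(1+4P/\varepsilon_0)^{1/4}$.

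Let a star denote a quantity of the ideal HRG with vacuum masses, evaluated at $x_*=x/h$, in a state without condensate. Dimensional analysis gives $P=h^4P_*$, and hence

$$x=hx_*,\qquad h^4=\frac{\varepsilon_0}{\varepsilon_0-4P_*},\qquad P=\frac{\varepsilon_0P_*}{\varepsilon_0-4P_*}.\tag{19}$$

This parametric form resembles that of the rigid bag gas of Kapusta and Olive [18]. It implies

$$dP=h^8dP_*,\qquad dP_*=\frac{\nu_*\cdot dx-w_*\,dh}{h},\qquad\frac{dh}{h}=\frac{dP}{\varepsilon_0h^4}.$$

Writing $\Delta=\varepsilon-3P$ for the interaction measure, we obtain

$$\nu=\frac{h^3\nu_*}{1+\Delta_*/\varepsilon_0},\qquad\Delta=\frac{\varepsilon_0\Delta_*}{\varepsilon_0+\Delta_*}.\tag{20}$$

Since $\nu$ is parallel to $\nu_*$, adiabats of the model correspond to adiabats of the ideal gas. Along them $C_s^{-2}-3=d\Delta/dP$, so

$$\frac1{C_s^2}-3=\Big(\frac1{C_{s*}^2}-3\Big)\Big(\frac{\varepsilon_0-4P_*}{\varepsilon_0+\Delta_*}\Big)^2.\tag{21}$$

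The last factor is at most one, so $C_{s*}^2\le C_s^2\le1/3$.

For a finite spectrum at $\mu=0$, the limit $T\to\infty$ corresponds to the finite value of $T_*$ at which $P_*=\varepsilon_0/4$. Since $\varepsilon_0-4P_*=\varepsilon_0(T_*/T)^4$, we find $C_s^2=1/3-O(T^{-8})$. The flattening sought in Ref. [11] is thus an exact property of this model.

### Chiral masses, softer repulsion and attraction

*Chiral masses.* Let the masses $m_i(\sigma)>0$ and the volumes $b_{i\alpha}(\sigma)\ge0$ depend in any way on condensates $\sigma$, for instance through the constituent quark scaling rule used in Ref. [11]. Let $V(\sigma)$ be any vacuum potential independent of $T$ and $\mu$. By (R1), the equilibrium pressure

$$P=\sup_\sigma\,[P_\sigma(x)-V(\sigma)]\tag{22}$$

is $c$-bounded. The masses now depend on $T$ and $\mu$ through the gap equation of the hadron gas itself.

*Density dependent available volumes.* In Refs. [9,19], species $i$ moves in a fraction $\Phi(\zeta_i)$ of the volume, where $\zeta_i$ is a nonnegative linear combination of the densities. The Carnahan–Starling and tri-virial choices are both decreasing and convex:

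$$\Phi=e^{-(4\zeta-3\zeta^2)/(1-\zeta)^2}:\qquad\frac{\Phi''}{\Phi}=\frac{2(1-\zeta)(3+7\zeta)+4\zeta^3}{(1-\zeta)^6}>0\quad(0\le\zeta<1),$$

$$\Phi=e^{-4\zeta-8\zeta^2}:\qquad\frac{\Phi''}{\Phi}=128\zeta+256\zeta^2\ge0.$$

Hence $\Phi(\zeta_i)$ lies above its tangent plane $u_i(\bar n)-\sum_jb_{ji}(\bar n)n_j$ at any reference densities $\bar n$, and touches it when $\bar n=n$. Here $u_i>0$ and $b_{ji}\ge0$.

The ideal free energy is nonincreasing in the volume. The pressure of these models is therefore exactly $\sup_{\bar n}P_0(x;u(\bar n),b(\bar n))$, with one class per species. Replacing each $P_0$ by its compressible version (12) gives a $c$-bounded pressure, by Theorem 1 and (R1).

*Attraction.* Reference [9] adds the mean field energy

$$W=-\frac{\sum_{i,j}a_{ij}n_in_j}{1+d\,n_b},$$

where the sum runs over baryons and $n_b$ is their total density. A similar term is added for antibaryons. Assume that $d>0$ and $0\le a_{ij}\le\Lambda d$, with $\Lambda$ below the nucleon mass. Nuclear matter fits give $a/d$ of order 100 MeV [19].

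Take $\xi=0$. For baryons, build $H_i$ in Eq. (8) on $m_i-\Lambda$ instead of $m_i$, which Theorem 1 allows, and add $\Lambda n_b$ to $W$. This rearrangement has no effect on the rigid model. Put $r=d\,n_b\lambda$ and $\bar a=\sum a_{ij}n_in_j/n_b^2\le\Lambda d$. Then

$$\Lambda\lambda n_b+W(\lambda n)=\frac{\Lambda d-\bar a}{d^2}\,r+\frac{\bar a}{d^2}\,\frac{r}{1+r}.\tag{23}$$

This is concave and nondecreasing in $\lambda$, and hence concave in $z$.

The repulsive model is $c$-bounded when each $\mu_i$ is treated as an independent variable, so its energy density $\varepsilon(s,\{n_i\})$ is also concave in $z$ along rays. Rule (R2) applies to the sum. Imposing chemical equilibrium restricts $G$ to a linear subspace, which preserves convexity. The model of Ref. [9] therefore has a compressible version that is $c$-bounded everywhere for any $2/3\le c^2\le1$, including its liquid–gas coexistence region.

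## V. Summary and conclusion

We have shown that the acausal sound velocity of the EHRG is removed at all temperatures and chemical potentials when the squared enthalpy of each core is concave in the pressure. For a prescription meant to work for every spectrum, this condition is also necessary.

The stiffest such prescription is Eq. (13). It has no new parameter, keeps the second virial coefficients, and stays within the bound (17) of the usual model. The proof covers quantum statistics, cross terms and Lorentz contraction, and it extends to chiral masses and to density dependent repulsion and attraction. With Lorentz contracted bags the stronger bound $C_s^2\le1/3$ holds, and for mass proportional volumes the sound velocity is given in closed form by Eq. (21).

These results concern the equilibrium equation of state. They do not imply that hadrons remain the correct degrees of freedom beyond deconfinement, and we have made no fit to lattice or neutron star data. They do guarantee that such a fit, for any parameter values within the stated conditions, cannot produce a superluminal sound velocity.
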